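\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}

\def\Fp{\mathbb{F}_p}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cyc{\sum_{\mathrm{cyc}}}
\DeclareMathOperator\ad{ad}

\begin{document}

\title[Moufang loops of prime power exponent]{A Short Solution of the Restricted Burnside Problem for Moufang Loops of Exponent $p^n$, $p>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grishkov, Sabinina and Zelmanov that, for a prime $p>3$, finite $m$-generated Moufang loops of exponent $p^n$ have bounded order. The proof reduces the problem to Zelmanov's theorem on Lie algebras and uses no structure theory of Malcev algebras.
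\end{abstract}

\maketitle

\section{Introduction}

A \underline{Moufang loop} is a loop in which the identity
\[
(xy)(zx)=(x(yz))x
\]
holds. Our purpose is to give a simpler proof of the following result.

\begin{mainthm}[A. Grishkov, L. Sabinina, E. Zelmanov \cite{GSZ}]\label{thm:1}
Let $p>3$ be a prime and let $m,n\geq 1$. The order of a finite $m$-generated Moufang loop of exponent dividing $p^n$ is bounded in terms of $m$ and $p^n$.
\end{mainthm}

The case of groups is due to E. Zelmanov \cite{Z1}. Moufang loops of prime exponent were treated by A. Grishkov \cite{Gr1} and, for exponent $3$, by G. Nagy \cite{N}. For earlier work on Engel conditions and local finiteness in Malcev algebras see V.T. Filippov \cite{F1}, \cite{F3}.

We follow \cite{GSZ} in passing from the loop to a group with triality and then to a graded Malcev algebra $M$ with two Engel conditions. The main task is to show that $\dim M<\infty$. In \cite{GSZ} this is done by constructing a locally nilpotent radical and combining Zelmanov's theorem on Lie algebras with four results on Malcev algebras: Filippov's classification of prime algebras \cite{F2}, his nilpotence criterion for solvable algebras, a result of E.N. Kuzmin on solvability, and E.L. Stitzinger's version of Engel's theorem.

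We keep Zelmanov's theorem, which already underlies the case of groups, and replace everything else by two elementary observations. First, in large degrees the multiplication algebra of $M$ is spanned by products of at most two multiplications (Lemma \ref{lem:two}). Second, if $M$ is just infinite, then such products preserve the linear relations among the Jacobian operators (Lemma \ref{lem:ann}). The Engel conditions themselves come from a short computation in the group algebra, with no collection process. Every fact about Malcev algebras that we use is proved below.

Throughout, $p>3$ is a prime and $q=p^n$.

\section{Groups with triality}\label{sec:groups}

Let $\rho,\sigma$ be automorphisms of a group $G$ with $\rho^3=\sigma^2=(\rho\sigma)^2=1$, and put $U(G)=\{g^{-1}g^\sigma\mid g\in G\}$. One calls $G$ a \underline{group with triality} if $uu^\rho u^{\rho^2}=1$ for all $u\in U(G)$.

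We use the standard correspondence of G. Glauberman and S. Doro (\cite{Gl}, \cite{D}; see \cite[Section 3, especially Lemma 8]{GZ}). The set $U(G)$ is a Moufang loop of order $|G:C_G(\sigma)|$ under the product $u\cdot v=(u^{-1})^\rho v(u^{-1})^{\rho^2}$, and its elements have the same orders in the loop as in $G$. Every finite Moufang loop of $p$-power exponent is isomorphic to $U(G)$ for some finite $p$-group with triality $G$.

\begin{lemma}\label{lem:group}
Let $U$ be a finite Moufang loop of exponent dividing $q$, generated by $x_1,\dotsc,x_m$. Then $U=U(G)=\{g\in G\mid g^\sigma=g^{-1}\}$ for a finite $p$-group with triality $G$ generated by the elements $x_i,x_i^\rho,x_i^{\rho^2}$.
\end{lemma}

\begin{proof}
Write $U=U(\widetilde G)$ with $\widetilde G$ a finite $p$-group. The elements of $U$ are inverted by $\sigma$. Conversely, if $g^\sigma=g^{-1}$, then $g=h^{-1}h^\sigma$, where $h$ is the power of $g$ with $h^{-2}=g$. The subgroup $G$ generated by all $x_i^{\rho^j}$ is invariant under $\rho$ and $\sigma$, so $U(G)=U\cap G$. This is a subloop containing $x_1,\dotsc,x_m$, hence it equals $U$.
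\end{proof}

We fix these $U$ and $G$ in Sections \ref{sec:algebras} and \ref{sec:engel}.

\section{The associated Lie and Malcev algebras}\label{sec:algebras}

Let $\omega$ be the augmentation ideal of $\Fp G$, and put
\[
R=\bigoplus_{i\geq0}\omega^i/\omega^{i+1},\qquad G_i=G\cap(1+\omega^i).
\]
The map $g\mapsto g-1+\omega^{i+1}$ identifies $G_i/G_{i+1}$ with a subspace $L_i$ of $R$. By the Jennings--Lazard description of the Zassenhaus filtration (see \cite[Chapters 11, 12]{DDMS}), $L=\bigoplus_{i\geq1}L_i$ is the smallest subspace of $R$ that contains $L_1$ and is closed under commutators and $p$-th powers.

The automorphisms $\rho,\sigma$ act on $R$ and on $L$. Let
\[
H=\{a\in L\mid a^\sigma=-a\}=\bigoplus_{i\geq1}H_i .
\]
As $|G|$ is odd, $|C_G(\sigma)|=\prod_i|C_{L_i}(\sigma)|$. Therefore
\begin{equation}\label{eq:order}
|U|=|H|.
\end{equation}
Every $a\in H_i$ is represented by an element of $U\cap G_i$, namely by $g^{-1}g^\sigma$, where $g\in G_i$ represents $-a/2$. It follows that
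\begin{equation}\label{eq:triality}
a+a^\rho+a^{\rho^2}=0\qquad(a\in H).
\end{equation}

In an anticommutative algebra let $T_a$ denote the left multiplication $x\mapsto ax$. In characteristic $\neq2,3$ we call the algebra a \underline{Malcev algebra} if all the operators
\[
[T_a,T_b]+T_{ab}
\]
are derivations. This agrees with the usual definition (see \cite{S} and \eqref{eq:malcev} below), and it is the only form of the definition that we need.

For $a\in R$ write $a'=a^\rho-a^{\rho^2}$. If $a\in H$, then $a'=a+2a^\rho$, and $a'$ is fixed by $\sigma$. So $a*b=[a',b]$ is a multiplication on $H$. The next lemma is known (\cite{Gr2}, \cite{GSZ}), and we include a short proof.

\begin{lemma}\label{lem:H}
Let $a,b\in H$. Then $[a,a^\rho]=0$, and
\begin{equation}\label{eq:D}
D(a,b):=[a',b']+(a*b)'=3[a,b]-(a*b)'
\end{equation}
is fixed by $\rho$ and $\sigma$. The algebra $(H,*)$ is a Malcev algebra, and $\ad D(a,b)$ acts on it as $[T_a,T_b]+T_{a*b}$.
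\end{lemma}

\begin{proof}
Adjoin a primitive cube root of unity $\varepsilon$ and put $\delta=\varepsilon-\varepsilon^2$, so that $\delta^2=-3$. By \eqref{eq:triality} we have $a=a_++a_-$ with $a_\pm^\rho=\varepsilon^{\pm1}a_\pm$, and then $a'=\delta(a_+-a_-)$. The element $[a',b]$ lies in $H$, so its $\rho$-fixed component is zero. This says that $[a_+,b_-]=[a_-,b_+]$. Denoting this element by $c$, we obtain
\begin{gather*}
a*b=\delta([a_+,b_+]-[a_-,b_-]),\qquad (a*b)'=3([a_+,b_+]+[a_-,b_-]),\\
3[a,b]=(a*b)'+6c,\qquad [a',b']=-(a*b)'+6c.
\end{gather*}
Thus $2[a^\rho,a]=a*a=0$, and both expressions in \eqref{eq:D} equal $6c$. The element $c$ is fixed by $\rho$, and $[a',b']+(a*b)'$ is fixed by $\sigma$. Hence $\ad D(a,b)$ commutes with $\rho,\sigma$ and restricts to a derivation of $(H,*)$. By the definition of $D(a,b)$ this restriction is $[T_a,T_b]+T_{a*b}$.
\end{proof}

\section{Engel identities}\label{sec:engel}

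The identities of Lemma \ref{lem:engel} were obtained in \cite{GSZ}. We derive them by applying the classical linearization of the law $x^q=1$ to palindromes.

\begin{lemma}\label{lem:nil}
In the algebra $R$ we have $a^q=0$ for all homogeneous $a\in H$, and $\sum_{\pi\in S_q}a_{\pi(1)}\dotsm a_{\pi(q)}=0$ for all $a_1,\dotsc,a_q\in H$.
\end{lemma}

\begin{proof}
For $u\in U$ we have $(u-1)^q=u^q-1=0$ in $\Fp G$. This gives the first assertion.

For the second we may assume that $a_i\in H_{d_i}$. Let $1+\xi_i\in U\cap G_{d_i}$ represent $a_i$, and consider the noncommutative polynomial
\[
P(t_1,\dotsc,t_q)=\bigl((1+t_1)\dotsm(1+t_q)(1+t_q)\dotsm(1+t_1)-1\bigr)^q .
\]
A palindrome in elements of $U$ is inverted by $\sigma$ and so lies in $U$. Hence $P$ vanishes whenever each $t_i$ is replaced by $\xi_i$ or by $0$. By inclusion and exclusion, the sum of those terms of $P$ that involve all $q$ variables vanishes at $(\xi_1,\dotsc,\xi_q)$. Among these terms, the ones with a repeated variable take values in $\omega^{d_1+\dotsb+d_q+1}$. The others add up to $2^q\sum_\pi\xi_{\pi(1)}\dotsm\xi_{\pi(q)}$, and the assertion follows.
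\end{proof}

\begin{lemma}\label{lem:engel}
In the Malcev algebra $H$ we have $T_a^q=0$ for all homogeneous $a$, and $\sum_{\pi\in S_q}T_{a_{\pi(1)}}\dotsm T_{a_{\pi(q)}}=0$ for all $a_1,\dotsc,a_q$.
\end{lemma}

\begin{proof}
Let $a,b\in H$ be arbitrary. By Lemma \ref{lem:H} the elements $a^\rho$ and $a^{\rho^2}$ commute, so
\[
T_a^qb=[(a')^q,b]=[(a^q)',b].
\]
Apply Lemma \ref{lem:nil} to this equality and to its full linearization in $a$.
\end{proof}

\section{Nilpotence of Malcev algebras}\label{sec:nilpotence}

The following is the case of \cite[Proposition 5.1]{GSZ} that Theorem \ref{thm:1} requires.

\begin{proposition}\label{prop}
Let $M=M_1\oplus M_2\oplus\dotsb$ be a graded Malcev algebra over $\Fp$, generated by the finite dimensional space $M_1$. Suppose that
\begin{enumerate}[(i)]
\item $T_a^q=0$ for all homogeneous $a\in M$;
\item $\sum_{\pi\in S_q}T_{a_{\pi(1)}}\dotsm T_{a_{\pi(q)}}=0$ for all $a_1,\dotsc,a_q\in M$.
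\end{enumerate}
Then $\dim M<\infty$.
\end{proposition}

We rely on one deep result.

\begin{theorem*}[E. Zelmanov, {\cite[Theorem 1.1]{Z2}}; see also \cite{Z1}]
If a Lie algebra satisfies a nontrivial polynomial identity and has a finite generating set in which all commutators, including the generators, are ad-nilpotent, then it is nilpotent.
\end{theorem*}

In particular, a graded Lie algebra that is generated by finitely many homogeneous elements and satisfies (i), (ii) is nilpotent and finite dimensional.

Let $M$ be as in the proposition. Put
\[
\Delta(a,b)=[T_a,T_b]-T_{ab},\qquad J(a,b,c)=\Delta(a,b)c=a(bc)+b(ca)+c(ab).
\]
Both $\Delta$ and the \underline{Jacobian} $J$ are alternating. We write $\cyc$ for the sum over the cyclic permutations of $a,b,c$. The next lemma and the remarks after it are classical, or follow at once from classical identities; see A. Sagle \cite{S}.

\begin{lemma}\label{lem:identities}
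Any two elements of $M$ generate a Lie algebra, and the following identities hold:
\begin{gather}
[\Delta(a,b),T_c]=T_{J(a,b,c)}-2\Delta(ab,c),\label{eq:der}\\
\Delta(a,ab)=\Delta(a,b)T_a=-T_a\Delta(a,b),\label{eq:malcev}\\
\cyc\Delta(ab,c)=2T_{J(a,b,c)},\qquad \cyc[T_{ab},T_c]=T_{J(a,b,c)},\label{eq:cyc}\\
\Delta(a(ax),y)+\Delta(a(ay),x)=\Delta(a,\,x(ya)+y(xa)).\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{eq:der} says that $\Delta(a,b)+2T_{ab}$ is a derivation. Applied to an element $d$ it reads
\begin{equation}\label{eq:four}
J(a,b,cd)+2J(ab,c,d)=cJ(a,b,d)-dJ(a,b,c).
\end{equation}
Setting $c=a$, and then interchanging $b$ and $d$, we get
\begin{align*}
J(a,b,ad)-2J(a,ab,d)&=aJ(a,b,d),\\
2J(a,b,ad)-J(a,ab,d)&=-aJ(a,b,d).
\end{align*}
As $p\neq3$, this gives $J(a,ab,d)=J(a,b,ad)=-aJ(a,b,d)$, which is \eqref{eq:malcev}.

The Jacobi identity for operators and the definition of $\Delta$ yield
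\[
\cyc[\Delta(a,b),T_c]=-\cyc[T_{ab},T_c]=T_{J(a,b,c)}-\cyc\Delta(ab,c).
\]
Comparison with the cyclic sum of \eqref{eq:der} gives \eqref{eq:cyc}. Write the first identity in \eqref{eq:cyc} as
\begin{equation}\label{eq:cyc2}
\Delta(ax,y)+\Delta(x,ay)=2T_{J(a,x,y)}+\Delta(a,xy).
\end{equation}
Replace $(x,y)$ here by $(ax,y)$ and by $(x,ay)$, and subtract. Since $J(a,ax,y)=J(a,x,ay)$, the result is \eqref{eq:key}.

Finally, we show by induction on the total length that $J$ vanishes on monomials in two given elements. In length $3$ two of the arguments coincide. In greater length it suffices to consider $J(ab,c,d)$ with $a,b,c,d$ monomials. The right side of \eqref{eq:four} is zero by induction, so $J(cd,a,b)=-2J(ab,c,d)$. In the same way $J(ab,c,d)=-2J(cd,a,b)$, and hence $3J(ab,c,d)=0$.
\end{proof}

Let $\cT=\{T_a\mid a\in M\}$, let $\cD$ be the span of all $\Delta(a,b)$, and let $A=A_1\oplus A_2\oplus\dotsb$ be the associative algebra generated by $\cT$, graded by the degree of operators. All $M_i$ and $A_i$ are finite dimensional. A product of subspaces means the span of the products. By \eqref{eq:cyc} and \eqref{eq:der},
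\begin{equation}\label{eq:ideal}
T_{J(a,b,c)}\in\cD,\qquad[\cD,\cT]\subseteq\cD .
\end{equation}
Consequently $J(M)=\cD M$ and the \underline{nucleus}
\[
N=\{z\in M\mid\cD z=0\}=\{z\in M\mid\Delta(z,M)=0\}
\]
are graded ideals of $M$. From \eqref{eq:der} we also see that
\begin{equation}\label{eq:nucleus}
\sum_i\Delta(x_i,y_i)=0\quad\text{implies}\quad\sum_ix_iy_i\in N .
\end{equation}
The quotient $M/J(M)$ is a Lie algebra, so it is finite dimensional by Zelmanov's theorem.

\begin{lemma}\label{lem:two}
There exists $s\geq1$ such that the ideal $I=\bigoplus_{i\geq s}A_i$ of $A$ is contained in $\cT+\cT^2$.
\end{lemma}

\begin{proof}
As $\cT+\cT^2$ is graded, it is enough to show that it has finite codimension in $A$. By \eqref{eq:ideal}, $W=\sum_{j\geq0}\cD\cT^j$ is an ideal of $A$. The algebra $A/W$ is generated by a homomorphic image of the Lie algebra $M/J(M)$. By (i) and the Poincar\'e--Birkhoff--Witt theorem it is finite dimensional.

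Put $V_2=\cT+\cT^2$ and $V_k=V_{k-1}+\cD\cT^{k-2}$ for $k\geq3$. Since $\cD\subseteq V_2$, the union of the $V_k$ contains $W$. It therefore suffices to prove that $V_k/V_{k-1}$ is a quotient of $\Lambda^k(M/J(M))$ for every $k\geq3$. The space $V_k/V_{k-1}$ is spanned by the values of the multilinear map
\[
\varphi(a_1,\dotsc,a_k)=\Delta(a_1,a_2)T_{a_3}\dotsm T_{a_k}+V_{k-1}.
\]

\emph{The map $\varphi$ is alternating.} By \eqref{eq:ideal}, a product of one factor from $\cD$ and $k-3$ factors from $\cT$, in any order, lies in $V_{k-1}$. So modulo $V_{k-1}$ we may move $\Delta(a_1,a_2)$ past the $T_{a_i}$. Also $\Delta(a_1,a_2)T_{a_1}\in\cD$ by \eqref{eq:malcev}. Hence $\varphi$ vanishes whenever $a_1=a_i$ for some $i\geq2$. The claim follows, since the transpositions $(1\,i)$ generate $S_k$.

\emph{The map $\varphi$ satisfies}
\begin{equation}\label{eq:bianchi}
\cyc\varphi(ab,c,d,\dotsc)=0 .
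\end{equation}
For $k=3$ this holds because $\cyc\Delta(ab,c)T_d=2T_{J(a,b,c)}T_d\in V_2$. For $k\geq4$ we may put $ab,c$ in the third and fourth places. Then \eqref{eq:cyc} and \eqref{eq:ideal} give
\[
2\cyc\varphi(a_1,a_2,ab,c,a_5,\dotsc,a_k)=\Delta(a_1,a_2)T_{J(a,b,c)}T_{a_5}\dotsm T_{a_k}+V_{k-1}=0 .
\]

\emph{The map $\varphi$ vanishes when an argument lies in $J(M)$.} The expression $\varphi(ab,c,d,\dotsc)$ is skew in $a,b$, is skew in $c,d$, and satisfies \eqref{eq:bianchi}. These are the symmetries of a curvature tensor. As usual, adding the relations \eqref{eq:bianchi} for the four cyclic shifts of $(a,b,c,d)$ gives, after renaming the variables,
\[
\varphi(ab,c,d,\dotsc)=\varphi(cd,a,b,\dotsc).
\]
Therefore
\[
\varphi((ab)c,d,e,\dotsc)=\varphi(de,ab,c,\dotsc)=\varphi(ab,c,de,\dotsc).
\]
Summing cyclically over $a,b,c$ and using \eqref{eq:bianchi} once more, we get $\varphi(J(a,b,c),d,e,\dotsc)=0$. Thus $\varphi$ factors through $\Lambda^k(M/J(M))$.
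\end{proof}

We call $M$ \underline{just infinite} if $\dim M=\infty$ and every nonzero graded ideal contains $M_i$ for all large $i$. In that case the ideal $\Fp v+Av$ generated by a nonzero homogeneous element $v$ is infinite dimensional. Since $Iv$ has finite codimension in it, $Iv$ is a nonzero graded ideal as well.

\begin{lemma}\label{lem:prime}
If $M$ is just infinite, then $N=0$, and $\Delta(P,Q)\neq0$ for all nonzero graded ideals $P,Q$.
\end{lemma}

\begin{proof}
If $N\neq0$, then $N$ contains all $M_i$ with $i$ large, so all Jacobians of large degree vanish. Then both $J(M)$ and $M/J(M)$ are finite dimensional, which is impossible.

Suppose that $\Delta(P,Q)=0$. Then $PQ=0$ by \eqref{eq:nucleus}, so there is $r$ such that $M_iM_j=0$ for all $i,j\geq r$. Take a nonzero homogeneous $v$ of degree at least $r$. Every operator of degree at least $2r$ in $\cT+\cT^2$ annihilates $v$. By Lemma \ref{lem:two} the space $Av$ is finite dimensional, a contradiction.
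\end{proof}

The next lemma is modelled on W.S. Martindale's criterion for linear dependence in prime rings \cite{M}.

\begin{lemma}\label{lem:ann}
Let $M$ be just infinite, and let $v,w$ be nonzero homogeneous elements with $\Delta(v,w)=0$. Then a homogeneous operator $Z\in A$ annihilates $v$ if and only if it annihilates $w$.
\end{lemma}

\begin{proof}
Regard $\Delta$ and the multiplication $\mu(x\wedge y)=xy$ as linear maps on $\Lambda^2M$, and let $\cK=\ker\Delta$. By \eqref{eq:nucleus} and Lemma \ref{lem:prime} we have $\mu(\cK)=0$. For $X\in A$ define
\[
\widehat X(x\wedge y)=Xx\wedge y+x\wedge Xy .
\]
The operators $X$ with $\widehat X\cK\subseteq\cK$ form a Lie subalgebra $\mathfrak g$ of $A$. We claim that it contains $T_a$ and $T_a^2$ for every $a\in M$.

For $\tau\in\Lambda^2M$, identity \eqref{eq:cyc2} reads
\[
\Delta(\widehat{T_a}\tau)=2T_{\Delta(\tau)a}+\Delta(a,\mu(\tau)).
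\]
Hence $T_a\in\mathfrak g$. Next, linearizing $\Delta(a,ay)=-T_a\Delta(a,y)$ in $a$ gives
\[
S(x,y):=\Delta(x,ay)+\Delta(a,xy)+T_a\Delta(x,y)=-T_x\Delta(a,y).
\]
By \eqref{eq:malcev}, the last expression shows that $S(x,ay)=S(x,y)T_a$. Subtract from this equality the one with $x$ and $y$ interchanged, and insert the definition of $S$. For $\tau=x\wedge y$, and so for all $\tau\in\Lambda^2M$, we get
\begin{multline*}
\Delta(\widehat{T_a^2}\tau)+\Delta(a,\mu(\widehat{T_a}\tau))+T_a\Delta(\widehat{T_a}\tau)\\
=\bigl(\Delta(\widehat{T_a}\tau)+2\Delta(a,\mu(\tau))+2T_a\Delta(\tau)\bigr)T_a .
\end{multline*}
If $\tau\in\cK$, then $\widehat{T_a}\tau\in\cK$, and all terms after the first vanish. Hence $T_a^2\in\mathfrak g$, as claimed.

It follows that $\mathfrak g$ contains both $T_aT_b+T_bT_a$ and $[T_a,T_b]$. So $\mathfrak g\supseteq\cT+\cT^2\supseteq I$ by Lemma \ref{lem:two}. For $X,Y\in I$ we may therefore apply $\widehat X\widehat Y-\widehat{XY}$ to $v\wedge w\in\cK$ and obtain
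\[
\Delta(Xv,Yw)+\Delta(Yv,Xw)=0 .
\]
Suppose that $Zv=0$. Replacing $X$ by $XZ$, we find that $\Delta(Iv,IZw)=0$. By Lemma \ref{lem:prime} this forces $Zw=0$. The converse holds by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose that $\dim M=\infty$. We begin with the usual reduction (compare \cite{Z2}). An ideal that contains the finite dimensional space $M_r+\dotsb+M_{2r}$ contains all $M_i$ with $i\geq r$. Hence the union of a chain of graded ideals of infinite codimension again has infinite codimension. By Zorn's lemma $M$ has a just infinite graded quotient. The hypotheses pass to this quotient, so we assume that $M$ is just infinite.

\emph{Step 1: $T_a^2=0$ for all homogeneous $a$.} Suppose that $z=a(ax)\neq0$ with $a,x$ homogeneous. By Lemma \ref{lem:identities} and Zelmanov's theorem, $a$ and $x$ generate a nilpotent Lie algebra, of class $k\geq3$ say. Choose a monomial $v$ of length $k-1$ in $a,x$ and an element $b\in\{a,x\}$ such that $bv\neq0$. Put $y=v$ or $y=bv$ in \eqref{eq:key}. All terms but the first involve monomials of length greater than $k$, so
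\[
\Delta(z,v)=\Delta(z,bv)=0 .
\]
The operator $T_b$ annihilates $bv$. By Lemma \ref{lem:ann} it annihilates $z$, and by the same lemma it then annihilates $v$. This contradicts $bv\neq0$.

\emph{Step 2: $T_xT_y+T_yT_x=0$ for all $x,y$.} We may assume that $x,y$ are homogeneous. Put $Z=T_xT_y+T_yT_x$. In view of Step 1, the identity $\Delta(x,xy)=-T_x\Delta(x,y)$ reduces to $T_xT_yT_x=-T_{xy}T_x$. Hence
\[
T_xT_yT_xT_yT_x=T_{xy}^2T_x=0,\qquad Z^3=(T_xT_y)^3+(T_yT_x)^3=0 .
\]
Suppose that $Za\neq0$ for some homogeneous $a$. By Step 1 and \eqref{eq:key} we have $\Delta(a,Za)=0$, so Lemma \ref{lem:ann} applies to $a$ and $Za$. From $Z^2(Za)=0$ we get $Z^2a=0$. From $Z(Za)=0$ we then get $Za=0$, a contradiction.

\emph{Step 3.} By Step 2, every product $a_1(a_2(\dotsm(a_{i-1}a_i)\dotsm))$ is alternating in its factors. In particular $(xy)z=-z(xy)=-x(yz)$, so $M_i$ is spanned by such products with $a_1,\dotsc,a_i\in M_1$. Thus $M_i=0$ for $i>\dim M_1$, contrary to $\dim M=\infty$.
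\end{proof}

\section{Proof of Theorem \ref{thm:1}}

Take the free Malcev $\Fp$-algebra on $m$ generators of degree $1$, and impose the relations (i), (ii) of Proposition \ref{prop} for all homogeneous arguments. The resulting graded algebra satisfies the hypotheses of the proposition, because (ii) is multilinear. So it has finite dimension $d=d(m,q)$. We show that
\[
|U|\leq p^{nd}
\]
for every finite Moufang loop $U=\langle x_1,\dotsc,x_m\rangle$ of exponent dividing $q$. The count is essentially that of \cite[Section 6]{GSZ}.

Let $G$ be as in Lemma \ref{lem:group}, and let $L,H$ be as in Section \ref{sec:algebras}. Let $M$ be the subalgebra of $(H,*)$ generated by the elements $a_i=x_i-1+\omega^2\in H_1$. By Lemmas \ref{lem:H} and \ref{lem:engel} it is a quotient of the algebra just defined, so $\dim M\leq d$.

Let $C$ be the span of all $a'$ and $D(a,b)$ with $a,b\in M$. The elements of $C$ are fixed by $\sigma$. By Lemma \ref{lem:H}, each $\ad D(a,b)$ preserves $M$ and commutes with the map $x\mapsto x'$, so it preserves $C$. Moreover $[a',b]\in M$, and $[a,b],[a',b']\in C$ by \eqref{eq:D}. Thus $M\oplus C$ is a Lie subalgebra of $L$. It contains $a_i$ and $a_i'$, hence also $a_i^\rho$ and $a_i^{\rho^2}$, and these elements span $L_1$.

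Choose a homogeneous basis of $M$ and a basis of $C$. By Jacobson's formula for $(x+y)^p$, the span of the powers $b^{p^k}$, $k\geq0$, of these basis elements is closed under commutators and $p$-th powers. It therefore equals $L$. The powers $b^{p^k}$ are fixed by $\sigma$ if $b\in C$, and lie in $H$ if $b\in M$. So the latter span $H$, and by Lemma \ref{lem:nil} they vanish for $k\geq n$. Hence $\dim H\leq nd$, and \eqref{eq:order} gives $|U|\leq p^{nd}$. \qed

\begin{thebibliography}{99}

\bibitem{DDMS} J.D. Dixon, M.P.F. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{D} S. Doro, \emph{Simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem{F1} V.T. Filippov, \emph{Mal'cev algebras that satisfy an Engel condition}, Algebra i Logika \textbf{14} (1975), no. 4, 441--455.

\bibitem{F2} V.T. Filippov, \emph{Prime Mal'tsev algebras}, Mat. Zametki \textbf{31} (1982), no. 5, 669--678.

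\bibitem{F3} V.T. Filippov, \emph{Local finiteness of Mal'tsev algebras}, Dokl. Akad. Nauk SSSR \textbf{319} (1991), no. 3, 574--577.

\bibitem{Gl} G. Glauberman, \emph{On loops of odd order II}, J. Algebra \textbf{8} (1968), 393--414.

\bibitem{Gr1} A.N. Grishkov, \emph{The weak Burnside problem for Moufang loops of prime period}, Dokl. Akad. Nauk SSSR \textbf{285} (1985), no. 3, 534--536.

\bibitem{Gr2} A.N. Grishkov, \emph{Lie algebras with triality}, J. Algebra \textbf{266} (2003), 698--722.

\bibitem{GSZ} A. Grishkov, L. Sabinina, E. Zelmanov, \emph{The restricted Burnside problem for Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), no. 1; arXiv:2005.11824.

\bibitem{GZ} A.N. Grishkov, A.V. Zavarnitsine, \emph{Sylow's theorem for Moufang loops}, J. Algebra \textbf{321} (2009), 1813--1825; numbering as in arXiv:0709.2696.

\bibitem{M} W.S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

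\bibitem{N} G.P. Nagy, \emph{Burnside problems for Moufang and Bol loops of small exponent}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 687--696.

\bibitem{S} A.A. Sagle, \emph{Malcev algebras}, Trans. Amer. Math. Soc. \textbf{101} (1961), 426--458.

\bibitem{Z1} E.I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. \textbf{36} (1991), no. 1, 41--60.

\bibitem{Z2} E. Zelmanov, \emph{Lie algebras and torsion groups with identity}, J. Comb. Algebra \textbf{1} (2017), 289--340; arXiv:1604.05678.

\end{thebibliography}

\end{document}
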